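\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\operatorname{La}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mn}{\binom{n}{\lfloor n/2\rfloor}}

\title{Tur\'an densities of posets are dense in long intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
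Let $\La(n,P)$ be the largest size of a family of subsets of $[n]$ with no weak copy of the poset $P$. Bukh, and Griggs and Lu, conjectured that $\La(n,P)/\Mn$ always tends to a certain integer. This holds for tree posets, but counterexamples are now known, and so one may ask which values occur. We prove that for every $h\ge3$, every real $\alpha$ with $h-1+e^{-(h-2)/6400}\le\alpha\le h$ and every $\eps>0$, there is a single poset $P$ of height $h$ such that $\La(n,P)/\Mn$ is within $\eps$ of $\alpha$ for all large $n$. Thus every real number at least $1$, outside a set of finite Lebesgue measure, is a limit of densities of posets. In particular, posets do not jump, and the amounts by which the conjecture fails are dense in $[0,1]$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $2^S$ for the family of all subsets of $S$. A \emph{level} consists of all sets of one size. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

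\medskip

By Sperner's theorem, an antichain in $2^{[n]}$ has at most $\Mn$ members. Katona and Tarj\'an \cite{KT} proposed to forbid other containment patterns. A family $\F$ \emph{contains} a poset $P$, or has a \emph{weak copy} of it, if there is an order-preserving injection from $P$ to $(\F,\subseteq)$. Otherwise $\F$ is \emph{$P$-free}, and $\La(n,P)$ is the largest size of a $P$-free family in $2^{[n]}$; see \cite[Chapter 7]{GP} for background. Let $\pi^-(P)$ and $\pi^+(P)$ be the lower and upper limits of $\La(n,P)/\Mn$. If they agree, their common value is the \emph{Tur\'an density} $\pi(P)$.

Let $e(P)$ be the largest $k$ such that $k$ consecutive levels never contain $P$. Then $\pi^-(P)\ge e(P)$. Bukh \cite{Bukh} and Griggs and Lu \cite{GL} conjectured that $\pi(P)=e(P)$ for every $P$. The main evidence was the following theorem, in which the \emph{height} is the size of a longest chain.

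\begin{theorem}[Bukh \cite{Bukh}]\label{thm:bukh}
If $T$ has height $h$ and its Hasse diagram is a tree, then $\pi(T)=h-1$.
\end{theorem}

Patk\'os \cite{Patkos} recently showed that any density above $h-1$ forces even a rooted blow-up of $T$ with linear degrees. For general posets the conjecture is false. Ellis, Ivan and Leader \cite{EIL} disproved it for Boolean lattices of dimension at least four, and Tompkins \cite{Tompkins} for the diamond. Further counterexamples are described in \cite{ALS,Tompkins}, and Ai, Liu and Song \cite{ALS} studied the corresponding densities for families confined to a few middle levels.

These examples leave open what the set of all densities looks like. It could still be discrete, as it is for graphs. For hypergraphs, Frankl and R\"odl \cite{FR} proved that the set of Tur\'an densities is not well-ordered, and Liu and Pikhurko \cite{LP} recently proved that it contains an interval if infinite forbidden families are allowed. We show that single posets already give densities that are dense in most of the half-line. Put
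\[
 \gamma_h=e^{-(h-2)/6400}.
\]

\begin{theorem}\label{thm:main}
Let $h\ge3$, $\alpha\in[h-1+\gamma_h,\,h]$ and $\eps>0$. There is a finite poset $P$ of height $h$ with
\[
 \alpha-\eps\le\pi^-(P)\le\pi^+(P)\le\alpha+\eps .
\]
\end{theorem}

The theorem says nothing about the intervals $(1,2)$ and $(h-1,h-1+\gamma_h)$, but their total length is finite. The constant $6400$ is not optimized. We neither assume nor prove that $\pi(P)$ exists.

The constructions in \cite{EIL,Tompkins} rest on linear algebra over finite fields, whereas ours use random Hamming spheres. To embed posets we duplicate coordinates by the Cauchy--Schwarz inequality. This tool comes from Tur\'an problems in the hypercube; see Conlon \cite{Conlon}, Axenovich \cite{Ax} and, for the series--parallel form that we need, Zhu \cite{Zhu}. Averaging over random subcubes, as in \cite{ALS}, is also standard.

\medskip

Let $\mathscr C$ be a uniformly random maximal chain in $2^{[n]}$. The members of $\F$ on $\mathscr C$ are its \emph{hits}. Their expected number is the \emph{Lubell mass} $\lambda(\F)=\sum_{S\in\F}\binom n{|S|}^{-1}$. If $\F$ is $P$-free, there are always fewer than $|P|$ hits.

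To cut $\mathscr C$ with \emph{spacing} $L$, choose an independent uniform residue modulo $L$. The \emph{stations} are $\varnothing$, $[n]$ and the sets of $\mathscr C$ whose size has this residue. The \emph{cells} are the intervals of $2^{[n]}$ between consecutive stations. Given the stations, $\mathscr C$ consists of independent uniform maximal chains of the cells. A hit is \emph{$\delta$-central} if it is at least $\delta L$ levels away from every station. If $L\ge1/\delta$ and $\F$ lies on the levels $[L,n-L]$, the expected number of other hits is at most $3\delta\lambda(\F)$.

\section{Proof of Theorem \ref{thm:main}}

The proof has three steps. We first define a hereditary property of set families that involves $\chi$ colors. Proposition \ref{prop:values} shows that the largest Lubell mass of a family with this property climbs from at most $h-1+\gamma_h$ to $h$ in tiny increments as $\chi$ grows. Proposition \ref{prop:conc} converts Lubell mass into size. Proposition \ref{prop:single} replaces the property, up to a small error, by one forbidden poset.

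Fix $h\ge3$. A \emph{ranked graph} has its vertices labeled by ranks in $\{0,\dots,h-1\}$, and its edges join consecutive ranks. A family is \emph{tight} if each of its chains of $h$ sets lies on consecutive levels. Such a family has no longer chain. Its \emph{core} is the ranked graph on the members that lie in chains of $h$ sets. The rank is the position in such a chain, and comparable sets of consecutive ranks are adjacent. Adjacent sets differ in one element. For $1\le j\le h-2$, the \emph{$j$th slab} is the part of the core with ranks $j-1,j,j+1$.

\begin{definition}
A \emph{$(K,\chi)$-model} is a family $\M$ on three consecutive levels of a Boolean lattice, in which every member $B$ of the middle level has one of $\chi$ colors and a set $V(B)$, its \emph{guide}, such that
\begin{enumerate}
\item if $y\notin B$ and $B+y\in\M$, then $y\notin V(B)$; if $z\in B$ and $B-z\in\M$, then $z\in V(B)$;
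\item if $B,B'$ have the same color and $|B\setminus B'|\le K$, then $V(B)=V(B')$.
\end{enumerate}
A ranked graph on three consecutive ranks is \emph{good} if it embeds injectively in some $(K,\chi)$-model, with ranks going to the respective levels and edges to containments. A family is \emph{$(K,\chi)$-admissible} if it is tight and all components of its slabs are good.
\end{definition}

Admissibility is preserved by passing to subfamilies, by restricting to intervals, and by taking unions of mutually incomparable families. Let $\Lambda_{m,\delta}$ be the largest Lubell mass of an admissible family on the levels $[\delta m,(1-\delta)m]$ of $2^{[m]}$, and put
\[
 \Lambda=\Lambda(K,\chi)=\sup_{\delta>0}\,\limsup_{m\to\infty}\Lambda_{m,\delta}.
\]
Clearly $h-1\le\Lambda\le h$.

\begin{lemma}\label{lem:many}
For every $K$, we have $\Lambda(K,\chi)\to h$ as $\chi\to\infty$.
\end{lemma}

\begin{proof}
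Fix $\mu>0$ and $0<p<1/4$. Let $m=2r$ be large, put $\rho=\lfloor pr\rfloor$, and start with the levels $r+1,\dots,r+h$. The distance of two sets $B,V$ on one level is $|B\setminus V|$. On each level $s$ with $r+1<s<r+h$, make every set a \emph{center} independently with probability $\mu/(\binom s\rho\binom{m-s}\rho)$. Color the centers independently and uniformly. Then perform the following deletions for each such $s$.

Delete an $s$-set $B$ unless there is a center $V$ at distance exactly $\rho$ such that no other center of the same color is within distance $\rho+K$ of $B$. If there is one, give $B$ the guide $V$ and the color of $V$. This ensures condition 2. A ball of radius $\rho+K$ is at most $C=C(p,K)$ times as large as a sphere of radius $\rho$. So $B$ is deleted with probability at most $e^{-\mu}+C\mu^2/\chi$.

Next, for each center $V$ of level $s$, delete all $(s+1)$-sets $X$ with $|X\setminus V|=\rho$ and all $(s-1)$-sets $X$ with $|V\setminus X|=\rho$. This ensures condition 1. A given $(s+1)$-set is deleted here with probability at most
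\[
 \mu\,\frac{\binom{s+1}{\rho}\binom{m-s-1}{\rho-1}}{\binom s\rho\binom{m-s}\rho}=\frac{\mu p}{1-p}+o(1),
\]
and the same estimate holds for $(s-1)$-sets.

What remains is admissible, with expected Lubell mass at least
$h(1-e^{-\mu}-C\mu^2/\chi-3\mu p)-o(1)$. Choose $\mu$ large, then $p$ small, and then $\chi$ large.
\end{proof}

\begin{lemma}\label{lem:few}
For every $\chi$ there is $K$ with $\Lambda(K,\chi)\le h-1+\gamma_h$.
\end{lemma}

\begin{proof}
Choose a multiple $K$ of $4$ with
\begin{equation}\label{eq:K}
 (\chi K+1)e^{-K/16}<\tfrac12\,0.95^K .
\end{equation}
This is possible since $e^{-1/16}<0.94$. A \emph{walk} is a sequence $B_0,\dots,B_K$ with $B_t=B_{t-1}+y_t-z_t$, where $y_t\notin B_{t-1}$ and $z_t\in B_{t-1}$. It is a \emph{geodesic} if the $2K$ elements $y_t,z_t$ are distinct. It is \emph{full} in a family if all the sets $B_t$, $B_{t-1}\cap B_t$ and $B_{t-1}\cup B_t$ are members.

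\smallskip
\emph{Claim.} Among the geodesics between two given sets on the middle level of a model $\M$, the proportion of full ones is at most $(\chi K+1)e^{-K/16}$.

Take a uniformly random such geodesic, and let $t$ range over $[K/4,3K/4]$. If $B_t\in\M$, let $f_t$ be the proportion of $y_{t+1},\dots,y_K$ outside $V(B_t)$, and $g_t$ the proportion of $y_1,\dots,y_t$ inside $V(B_t)$. Both depend only on $B_t$. Put
\[
 X^+=\prod_t\frac{\mathbf 1[y_{t+1}\notin V(B_t)]}{f_t},\qquad
 X^-=\prod_t\frac{\mathbf 1[y_t\in V(B_t)]}{g_t},
\]
where undefined factors are $0$. Exposing the geodesic forwards, respectively backwards, shows that $\E X^\pm\le1$. Hence $\E\sqrt{X^+X^-}\le1$. On a full geodesic all the indicators equal $1$, by condition 1. So the probability of being full with $f_tg_t\le9/16$ for all $t$ is at most $(3/4)^{K/2}\le e^{-K/16}$.

If $f_tg_t>9/16$, then $f_t+g_t>3/2$. Thus $V(B_t)$ is denser among $y_1,\dots,y_t$ than among $y_{t+1},\dots,y_K$ by more than $1/2$. By condition 2, at most $\chi$ guides occur on all the geodesics together. Fix one of them, fix $t$, and let $\tau=\min(t,K-t)/K\in[1/4,1/2]$. The density of the guide in the shorter list must deviate from its mean, in a specified direction, by $(1-\tau)/2$. By Hoeffding's inequality \cite{Hoeff}, a one-sided deviation $x$ in a sample of size $s$ drawn without replacement has probability at most $e^{-2sx^2}$. Here this is $e^{-\tau(1-\tau)^2K/2}\le e^{-K/16}$, and a union bound proves the claim.

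\smallskip
Now suppose that $\F$ is admissible, lies on the levels $[\delta m,(1-\delta)m]$ with $m$ large, and has $\lambda(\F)\ge h-1+\gamma_h$. The probability $\gamma$ of $h$ hits is then at least $\gamma_h$. Conditioned on this event, the hits $S_0\subset\dots\subset S_{h-1}$ form a Markov chain. Let $a_i$ and $b_i$ be the relative entropies of $S_{i+1}$ and of $S_{i-1}$, given $S_i$, with respect to a uniform upper or lower neighbor of $S_i$. Let $d_i$ be the relative entropy of $S_i$, given $S_{i-1}$ and $S_{i+1}$, with respect to a uniform choice of the two sets between them.

By the chain rule, $\ln(1/\gamma)$ equals $\sum_ia_i$ plus the relative entropy of $S_0$ with respect to the weights $\binom m{|S|}^{-1}$. The latter is nonnegative, since the possible values of $S_0$ form an antichain and so have total weight at most $1$. Thus $\sum a_i\le\ln(1/\gamma)$, and likewise $\sum b_i\le\ln(1/\gamma)$. The chain rule also gives $d_i\le a_{i-1}+a_i$. Therefore some $1\le j\le h-2$ has
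\[
 a_j+b_j+d_j\le\frac{4\ln(1/\gamma)}{h-2}\le\frac1{1600}.
\]

Let $\nu$ be the law of $S_j$, and $p$ that of $(S_{j-1},S_j,S_{j+1})$. Let $q$ be the law of $(A,B,C)$, where $B\sim\nu$ and $A,C$ are independent uniform lower and upper neighbors of $B$. A bar denotes the law obtained by replacing the middle set by the other set between the outer two. Put $\omega=\min(p,\bar p,q,\bar q)$. Pinsker's inequality bounds the total variation distance by the square root of half the relative entropy, so
\[
 \sum\omega\ge1-\|p-\bar p\|_{\rm TV}-2\|p-q\|_{\rm TV}
 \ge1-2\sqrt{d_j/2}-2\sqrt{(a_j+b_j)/2}\ge0.95 .
\]
The kernel $Q(B,B')=\omega(B\cap B',B,B\cup B')/\nu(B)$ is self-adjoint on $L^2(\nu)$. As $K$ is even, Jensen's inequality gives $\langle1,Q^K1\rangle\ge0.95^K$. Also, $Q$ is at most the transition probability of a uniformly random walk, and it is supported on steps that are full in the $j$th slab. Hence there is a set $B_0$ from which a uniformly random walk is full in this slab with probability at least $0.95^K$.

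Let $\varphi$ embed the component of $B_0$ in a model. It maps full walks injectively to full walks. The elements added and removed in a step of the image are determined by $\varphi(B_{t-1}+y_t)$ and $\varphi(B_{t-1}-z_t)$. By injectivity, only $O(K)$ choices of $y_t$ or $z_t$ make the walk or its image reuse an element. So with probability at least $\frac12\,0.95^K$ the walk is full and both it and its image are geodesics. Averaging over the last set, we find $B_K$ such that at least this proportion of the $(K!)^2$ geodesics from $B_0$ to $B_K$ map to distinct full geodesics from $\varphi(B_0)$ to $\varphi(B_K)$. This contradicts the claim and \eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:values}
For every $\alpha\in[h-1+\gamma_h,h]$ and $\eps>0$, there are $K,\chi$ with $|\Lambda(K,\chi)-\alpha|\le\eps$.
\end{proposition}

\begin{proof}
In a $(K,\chi)$-admissible family, color the core sets of rank $j$ by embedding the components of the $j$th slab in models. These sets form an antichain, so some color has Lubell mass at most $1/\chi$. Deleting such a color for each $j$ leaves a $(K,\chi-1)$-admissible family. Hence
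\[
 0\le\Lambda(K,\chi)-\Lambda(K,\chi-1)\le h/\chi .
\]
Take $\chi_0\ge h/\eps$, and take $K$ from Lemma \ref{lem:few} for $\chi_0$. For $\chi\ge\chi_0$, the sequence $\Lambda(K,\chi)$ starts at most at $\alpha$, has increments at most $\eps$, and tends to $h$ by Lemma \ref{lem:many}.
\end{proof}

From now on $K$ and $\chi$ are fixed. The families defining $\Lambda$ may be spread over many levels. We concentrate them by taking order statistics of independent copies.

\begin{proposition}\label{prop:conc}
There are admissible families in $2^{[n]}$ of size at least $(\Lambda-o(1))\Mn$.
\end{proposition}

\begin{proof}
We may assume $\Lambda>h-1$. Implied constants may depend on $h$ and $\Lambda$. Fix a small $\eta>0$. Choose $\delta\le\eta/(3h)$ with $\limsup_m\Lambda_{m,\delta}>\Lambda-\eta$, and then $L\ge1/\delta$ with $\Lambda_{L,\delta}\le\Lambda+\eta$. For arbitrarily large $m$ there is an admissible $\F$ on the levels $[\delta m,(1-\delta)m]$ with $\lambda(\F)\ge\Lambda-\eta$. Let $\U$ be the up-set generated by $\F$.

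\smallskip
\emph{Step 1: most of $\F$ is near the boundary of $\U$.} Cut $\mathscr C$ with spacing $L$. Let $\beta$ be the probability that some station has a member of $\F$ strictly below it and one strictly above it. In that event there are at most $h-1$ central hits, as $h$ of them would lie in one cell and extend to a longer chain. Otherwise the stations determine a single cell containing all central hits. Hence
\[
 \Lambda-2\eta\le\beta(h-1)+(1-\beta)(\Lambda+\eta),
\]
and $\beta=O(\eta)$. If the set of $\mathscr C$ lying $L$ levels below a central hit is in $\U$, the event occurs. So the expected number of hits for which this set is in $\U$ is $O(\eta)$.

Let $W$ contain each element of $[m]$ independently with probability $R/m$. Choose $R$, independently of $m$, so that $\Pr(|S\cap W|<L)\le\eta$ whenever $|S|\ge\delta m$. Then
\[
 \U'=\{S:\Pr(S\setminus W\in\U)\ge1/2\}
\]
is an up-set contained in $\U$, and $\lambda(\F\cap\U')=O(\eta)$ by the previous paragraph. If $\tau$ is the level at which $\mathscr C$ enters $\U$, then
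\[
 \lambda(\U\setminus\U')\le2\sum_{S\in\U}\binom m{|S|}^{-1}\Pr(S\setminus W\notin\U)
 \le2\,\E\sum_{\ell\ge\tau}\Pr\nolimits_W(|W|>\ell-\tau)\le2R .
\]

\smallskip
\emph{Step 2: halving the number of levels.} A \emph{system} is a random triple $(\F,\U,\U')$ with a permutation-invariant law, together with a fixed interval $I$ of levels. We require that $\F$ is admissible, that $\U'\subseteq\U$ are up-sets with $\F\subseteq\U\setminus\U'$, that $\U$ has no set below $I$, and that $\U'$ has all sets above $I$. Put
\[
 A=\E\lambda(\F),\qquad T=\E\lambda(\U\setminus\U'),\qquad\Phi=A-\frac{\eta}{2R}\,T .
\]
Step 1 gives a system with $\Phi\ge\Lambda-O(\eta)$: replace $\F$ by $\F\setminus\U'$, add all levels above $(1-\delta)m$ to both up-sets, and permute at random.

Consider a system with $\Phi\ge1$, so that $T\le2Rh/\eta$, and with $\sigma=|I|$ large. Put $M=\lceil\sigma^{1/4}\rceil$ and $w=\lceil\sigma^{1/2}\rceil$. Restrict to an interval of codimension $w$ whose bottom set has uniformly random size in $[w]$. This preserves $A$ and $T$, and lengthens $I$ by at most $w$. Let $f(\ell),g(\ell),u(\ell)$ now be the probabilities that a given $\ell$-set is in $\F$, $\U\setminus\U'$ and $\U'$. Then $g\le T/w$, and $u$ is nondecreasing.

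Take $M$ independent copies $(\F^i,\U^i,\U'^i)$. For $0\le c<M$, let $\U_c$ consist of the sets in more than $c$ of the $\U^i$, and define $\U'_c$ likewise. Let $\F_c$ consist, for all $i$, of the sets $X\in\F^i$ that lie in exactly $c$ of the other $\U'^k$ and in none of the remaining $\U^k$, $k\ne i$. Then $\F_c\subseteq\U_c\setminus\U'_c$.

Suppose that $X\subseteq X'$ in $\F_c$ come from copies $i\ne k$. Each lies in exactly $c+1$ of the up-sets $\U^1,\dots,\U^M$, so they lie in the same ones. Hence $X\in\U^k$, so $X\in\U'^k$ and $X'\in\U'^k$, contrary to $X'\in\F^k$. Thus different copies contribute incomparable sets, and $\F_c$ is admissible.

The average over $c$ of $\E\lambda(\U_c\setminus\U'_c)$ is $T$. The average of $\E\lambda(\F_c)$ is
\[
 \sum_\ell f(\ell)(1-g(\ell))^{M-1}\ge A-hMT/w .
\]
Let $I_c$ be the interval of levels $\ell\in I$ with $|u(\ell)-c/M|\le M^{-1/4}$. Keep only these levels of $\F_c$. From both up-sets remove the levels below $I_c$, and add to both the levels above $I_c$. By Chebyshev's inequality this costs $O(M^{-1/2})$ in the average mass, and it does not enlarge $\U_c\setminus\U'_c$. Each level lies in $O(M^{3/4})$ of the $I_c$, so $|I_c|\le\sigma/2$ for all but a proportion $O(M^{-1/4})$ of the $c$. As $\Phi\le h$ always, some $c$ gives a system on at most $\sigma/2$ levels in which $\Phi$ has dropped by $O((T+1)\sigma^{-1/16})$ at most.

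Repeat this until $\sigma\le\sigma_0$. If $\sigma_0$ is large in terms of $R$ and $\eta$, the total loss is at most $\eta$. The codimensions add up to $O(\sqrt m)$, so the levels in use stay at least $\delta m/2$ away from the top and the bottom. Given $n$, take $m$ large and restrict the final system to an interval of dimension $n$ with $I$ in its middle. The expected size of the family is at least $(\Lambda-O(\eta)-o(1))\Mn$.
\end{proof}

\medskip

We turn to the forbidden poset. A \emph{pattern} is a family $\Z\subseteq2^D$ on a finite set $D$ of coordinates. Suppose that $i\in D$ lies in some but not all of its sets. To \emph{clone} $i$, add a new coordinate $i'$ either to none or to all of the sets, and then add the images of all sets under the transposition $(i\,i')$. We regard $\Z$ as part of the result. Let $\cl(\Z)$ consist of the patterns obtained by repeated cloning. Put
\[
 t(\Z,\F)=\sum_\ell\Pr\bigl(R\cup x(I)\in\F\text{ for all }I\in\Z\bigr),
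\]
where $R$ is a uniform $\ell$-subset of $[n]$ and $x:D\to[n]\setminus R$ is a uniform injection.

\begin{lemma}\label{lem:clone}
Suppose that some pattern in $\cl(\Z)$ contains the poset $H$. Then $t(\Z,\F)\to0$ as $k\to\infty$, uniformly over all $n$ and all $H$-free $\F$ on the levels $[k,n-k]$.
\end{lemma}

\begin{proof}
Let $\Z'$ arise by cloning $i$, with $i'$ added to none of the sets. Expose everything but $x(i)$, and let $\rho$ be the conditional probability of the event defining $t(\Z,\F)$. Some $I\in\Z$ omits $i$, and $\rho=0$ unless $R\cup x(I)\in\F$. The probabilities of this last event sum over $\ell$ to at most $\lambda(\F)\le|H|$. Sampling $x(i)$ twice and using the Cauchy--Schwarz inequality, we get
\[
 t(\Z',\F)\ge t(\Z,\F)^2/|H|-|H|/(k-|D|).
\]
Complementation gives the same for the other kind of cloning. Iterate, and note that $t$ vanishes on a pattern containing $H$.
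\end{proof}

The \emph{grid} $\Gamma_N$ is the incidence graph of the \emph{points} $x\in[N]^N$ and the axis-parallel \emph{lines}. Write $L_j(x)$ for the line through $x$ in direction $j$. We regard $\Gamma_N$ as part of $\Gamma_{N+1}$. An embedding $\varphi$ is \emph{standard} if
\[
 \varphi(x)=R\cup\{e(j,x_j):j\in[N]\},\qquad\varphi(L_j(x))=\varphi(x)-e(j,x_j),
\]
for some set $R$ and distinct elements $e(j,a)\notin R$.

\begin{lemma}\label{lem:rigid}
Let $D$ be a set of vertices of $\Gamma_N$, where $N$ is large in terms of $|D|$. Then $\Gamma_N-D$ is connected. Every injection $\varphi$ of it into two consecutive levels, with points on the upper level and edges going to containments, extends to a standard embedding.
\end{lemma}

\begin{proof}
Forbid at most $|D|$ points and $|D|$ lines of $[N]^r$, where $r\in\{N-1,N\}$. From an allowed point, resample the coordinates one at a time in a random order. With probability $1-O(|D|/N)$, only allowed points and lines are used. So every allowed point reaches more than half of all points, and any two are connected. In particular, $\Gamma_N-D$ is connected.

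Label the edge between $x$ and $L_j(x)$ by $(j,x_j)$. Let $x,x'$ differ only in a coordinate $k\ne j$, and suppose that $x,x'$, $\ell=L_j(x)$, $\ell'=L_j(x')$ and $L_k(x)$ avoid $D$. The lines $\ell,\ell'$ are joined by three internally disjoint paths of length $4$ in $\Gamma_N-D$. Within two levels, sets at Hamming distance $4$ or more have at most two such paths. So $\varphi(\ell)=S+a$ and $\varphi(\ell')=S+b$ for some $S,a,b$. Write $\varphi(x)=S+a+y$ and $\varphi(x')=S+b+y'$. If $y=b$, then $\varphi(x)$ and $\varphi(x')$ have the two common lower neighbors $\varphi(\ell')$ and $\varphi(L_k(x))$, which is impossible. Likewise $y'\ne a$. As $\varphi(x)$ and $\varphi(x')$ have a common neighbor, $y=y'$.

By the case $r=N-1$ above, all edges with label $(j,a)$ therefore change the same element $e(j,a)$. Any two labels occur on two remaining edges with a common end, so these elements are distinct. Connectivity now gives the standard form.
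\end{proof}

We use cloning in three ways. Sets are \emph{neighbors} if they differ in one coordinate, and a set is \emph{new} if it was not in the pattern before.

\begin{itemize}
\item[(E1)] If $u$ has a neighbor, it can be given a new neighbor on the same level. Clone the coordinate in which they differ, choosing the kind of cloning that fixes $u$.
\item[(E2)] Let $u\ne u'$ be neighbors of $B$. Apply (E1) to $uB$ and to $u'B$, with transpositions $s$ and $s'$. This gives the path $u,\,sB,\,su',\,ss'B,\,s'u,\,s'B,\,u'$, whose five inner vertices are new. A path with this sequence of ranks is a \emph{bypass} of $u,B,u'$.
\item[(E3)] Given $v$ and distinct lower neighbors $v_1,\dots,v_r$, where $1\le r\le N$, we can create a standard copy of $\Gamma_N$ in which a prescribed point is $v$, prescribed lines through it are the $v_i$, and all other vertices are new. Use (E1) to get $N$ lower neighbors $v-a_j$. Then clone each $a_j$ a further $N-1$ times, adding the new coordinates to none of the sets.
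\end{itemize}

Next we build switches. A \emph{device} is a grid in which some vertices are named as \emph{terminals} (one \emph{input} and some \emph{outputs}), some others are deleted, and some \emph{moving} vertices are added. The size $N$ is chosen last, so that Lemma \ref{lem:rigid} applies.

Let $x$ be a point and $J$ a set of at least two directions. Choose a point $x^*$ differing from $x$ exactly in $J$, with entries not used before. A \emph{token} at $x$ is a new path of length $2|J|$ from $x$ to $x^*$, with moving inner vertices. Its \emph{head} is the neighbor of $x$, and its \emph{slots} are the lines $L_j(x)$, $j\in J$. We delete the inner vertices of all shortest $x$--$x^*$ paths of the grid, except for terminals. If the grid is embedded in the standard way, the token is a shortest path, so its head occupies a slot. Each slot is possible, by following a path of the grid.

A \emph{wire} along a path $\ell_0,x_1,\ell_1,\dots,x_k,\ell_k$ of the grid consists of a token at each $x_i$ with slots $\ell_{i-1},\ell_i$. If another vertex occupies $\ell_0$, then the heads are pushed to $\ell_1,\dots,\ell_k$. By Lemma \ref{lem:rigid}, we can route a wire between two given lines so that it otherwise avoids all vertices used earlier. There are three devices.

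\begin{itemize}
\item A \emph{selector} at a point $v$ has one token at $v$. One slot is the input and the others are outputs.

\item A \emph{fork} at $v$ has input $L_1(v)$ and outputs $L_2(v),L_3(v)$. Put a token at $v$ with slots $L_1(v),L_2(v)$ and head $t$. Let $v'$ differ from $v$ in coordinate $4$ only; the line $L_4(v)$ is kept. Add a moving neighbor $t'$ of $v'$, joined to $t$ by three disjoint moving paths of length $4$. For $j=1,2$, delete $L_j(v')$ and the inner vertices of three unused disjoint grid paths of length $4$ from $L_j(v)$ to $L_j(v')$. Finally, run a wire from $L_2(v')$ to $L_3(v)$.

In an embedding, the three paths force $t,t'$ to be at Hamming distance $2$. Also $t'$ is below $v'$ and is not $L_4(v)$. So if $t$ is at $L_j(v)$, then $t'$ is at $L_j(v')$.

\item A \emph{lift} starts as a fork whose outputs are deleted lines rather than terminals. Take an $8$-cycle $p,\ell_1,q,\ell_2,p',\ell_2',q',\ell_1'$ of the grid, with points $p,q,p',q'$, neither meeting nor adjacent to the vertices used so far. Continue the two outputs by disjoint wires that end with $\ell_1,p,\ell_1'$ and $\ell_2,p',\ell_2'$ and otherwise avoid the cycle. Add a moving common neighbor of the two last heads, and delete $q$. The output is the point $q'$. If these heads are at $\ell_1',\ell_2'$, the common neighbor must be at $q'$. If they are at $\ell_1,\ell_2$, it can be placed at $q$.
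\end{itemize}

The constructions give the following two properties.

\begin{itemize}
\item[(F)] Embed a device, possibly without some terminals, injectively in two consecutive levels. By Lemma \ref{lem:rigid}, every vertex of the full grid has a position. If no moving vertex is at the input, then moving vertices occupy some output of a selector, and all outputs of a fork or lift.
\item[(R)] In a standard copy of the full grid, the moving vertices can be placed injectively on deleted vertices and terminals, respecting the edges. This can be done so that the only terminal used is the input (the device is \emph{off}). It can also be done so that the terminals used are one prescribed output of a selector, or all outputs of a fork or lift (the device is \emph{on}).
\end{itemize}

We also use selectors and forks upside down, with the points on the lower level. By complementation, (E3), (F) and (R) apply to them too.

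For a poset with ranks, $P[a,b]$ denotes the subposet on the ranks $a,\dots,b$.

\begin{lemma}\label{lem:or}
Let $\G$ be a finite set of connected ranked graphs. Suppose that each has three ranks $j-1,j,j+1$, that each of its middle vertices has neighbors on both other ranks, and that every $1\le j\le h-2$ occurs. There is a poset $P$ of height $h$, with ranks $0,\dots,h-1$ increasing along its order, such that:
\begin{enumerate}
\item[(a)] if a tight family contains $P$, then its core has a subgraph isomorphic to a member of $\G$, with the same ranks;
\item[(b)] if the core of a tight pattern $\Z$ has such a subgraph, then a pattern in $\cl(\Z)$ contains $P$;
\item[(c)] if $\Z$ is a chain of $h$ sets not on consecutive levels, then a pattern in $\cl(\Z)$ contains $P$;
\item[(d)] if $0<b-a<h-1$ and $\Z$ is a chain of $b-a+1$ sets, then a pattern in $\cl(\Z)$ contains $P[a,b]$.
\end{enumerate}
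\end{lemma}

\begin{proof}
We construct a ranked graph $\widehat P$ with some \emph{marked} vertices. They will not be elements of $P$; they are places that moving vertices may occupy. Different devices share only the vertices named below.

Take vertices $c_j$ of rank $j+1$ and marked vertices $z_j$ of rank $j$ for $1\le j\le h-2$. Take also marked vertices $z_j'$ of rank $j$ for $1\le j\le h-3$, and unmarked vertices $c_0,z_0$ of ranks $0,1$.

For each $G\in\G$, with middle rank $j$, take a copy of $G$ and mark its middle vertices. Choose a walk $u_0,B_1,u_1,\dots,B_s,u_s$ in the graph $G$ such that $u_0$ has rank $j+1$, we have $u_{i-1}\ne u_i$ for all $i$, and every middle vertex occurs among $B_1,\dots,B_{s-1}$. Identify $u_0$ with $c_j$. Add a bypass of each $u_{i-1},B_i,u_i$ and mark its three vertices of rank $j$. Call these vertices $f_1,\dots,f_{3s}$ in order; $f_1$ is the \emph{entry} of $G$. For $i<3s$, attach a fork at the vertex between $f_i$ and $f_{i+1}$, with input $f_i$ and outputs $f_{i+1},g_i$. Here each middle vertex of $G$ serves as some $g_i$ exactly once, which is possible because $B_r$ is adjacent to $u_r$. The other $g_i$ are new marked vertices.

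Attach a selector at $c_0$ with input $z_0$ and output $z_1$. For $j\ge1$, attach a selector at $c_j$ with input $z_j$. Its outputs are the entries of all $G$ with middle rank $j$, together with $z_j'$ if $j\le h-3$. For $1\le j\le h-3$, attach a lift with input $z_j'$ and output $z_{j+1}$. We call the sequence of selectors and lifts the \emph{backbone}.

No two marked vertices are adjacent. We finish with three rounds of unmarked additions. Give each marked vertex two new neighbors on each adjacent rank. Then add a bypass for each pair of neighbors of each marked vertex. Then give each unmarked vertex a private path up to rank $h-1$ and one down to rank $0$. Let $P$ be the set of unmarked vertices, ordered by the upward paths of $\widehat P$.

\smallskip
(a) Embed $P$ in a tight family. Each edge between unmarked vertices lies on a chain of $h$ elements of $P$, so it maps to an edge of the core with the same ranks. Thanks to the bypasses, these edges connect $P$. Hence the ranks map to $h$ consecutive levels.

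A marked vertex has at least two lower neighbors and two upper neighbors, and each of the former is below each of the latter in $P$. The union of two lower images therefore equals the intersection of two upper images. This set is the \emph{position} of the marked vertex. It is adjacent to the images of all its neighbors, so it agrees with the position in (F) for each device with this terminal.

The element $z_0$ occupies the first input. By (F) and injectivity, the inputs along the backbone are occupied from outside one after another, until some selector occupies the entry of a graph $G$. This happens at the last selector at the latest. The forks of $G$ then occupy all their outputs in turn. So the positions of the middle vertices of $G$ are occupied by distinct elements of $P$, and $G$ is a subgraph of the core.

\smallskip
(b) We work with the core of $\Z$. Each of its sets lies on a chain of $h$ sets on consecutive levels, and cloning preserves this. So (E1) is always available towards any adjacent rank. Map the given $G$ to its copy in the core, which places one $c_j$. Starting there, lay out the backbone in both directions by (E1) and (E3).

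At each $c_i$, before creating the grid of its selector, treat the graphs attached there as follows. For $G'\ne G$, take a new lower neighbor $O$ of $c_i$. Map all middle vertices of $G'$ to $O$, and its other vertices, apart from $c_i$, to distinct new neighbors of $O$. For both $G$ and the $G'$, create the bypasses by (E2), the extra $g_r$ by (E1), and the grids of the forks by (E3).

Now use (R). Switch on the backbone up to the selector at $c_j$, let that selector choose the entry of $G$, and switch on the forks of $G$. Switch all other devices off. A terminal that is the input of one device and the output of another is then used by exactly one of them, and the sets $O$ are not used. The last three rounds of additions are placed by (E1) and (E2). All edges of $\widehat P$ are respected, and the map is injective on $P$.

\smallskip
(c) First carry out the layout of (b) from the chain $\varnothing,\{0\},\{0,1\},\dots,\{0,\dots,h-2\}$, treating every member of $\G$ as a $G'$. Fix $0\le i\le h-2$. Switch on the backbone before the selector at $c_i$, always towards the next backbone device. Switch everything else off. The map is injective on $P$ except for one collision: the head $t$ of this selector sits at its input, which is already occupied.

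The chain $\Z$ arises from the one above by adding spare coordinates, each lying in exactly the sets above some rank. These can be carried through all the clonings. Let $y$ be one that lies in exactly the sets of rank greater than $i$, and put the collision at $c_i$. If $i\ge1$, clone $y$ by adding $y'$ to all sets. Apply $(y\,y')$ to $t$ and to its private downward path. The other neighbors of $t$ have rank $i+1$ and are fixed by the transposition. So the order is preserved and the collision disappears. If $i=0$, add $y'$ to none of the sets, and move $t$ with its private upward path.

\smallskip
(d) Spare coordinates do no harm, so let $\Z$ lie on consecutive levels. Use the map from the first paragraph of (c), with $i=0$ if $a>0$ and $i=h-2$ otherwise. Restrict $\widehat P$ to the ranks $a,\dots,b$. Then $t$ is either absent, or its component consists of $t$ and a private path. So the map is injective on the unmarked vertices of each component.

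Say that a coordinate has type $r$ if it descends from $r$ by cloning. The number of coordinates of type $r$ in a set depends only on whether its rank exceeds $r$. So edges between ranks $r$ and $r+1$ change coordinates of type $r$, and only the types $a,\dots,b-1$ vary on a component. The traces on these types of the sets with ranks $a,\dots,b$ form a pattern $\Z_1\in\cl(\Z)$, which therefore contains the part of $P[a,b]$ in any one component.

It remains to find many disjoint copies of $\Z_1$. Clone a coordinate of $\Z$, adding the new coordinate to all sets. Then clone this new coordinate repeatedly, adding its clones to none of the sets. This gives many disjoint copies of $\Z$, and the clonings that produce $\Z_1$ turn them into disjoint copies of $\Z_1$.
\end{proof}

\begin{lemma}\label{lem:loose}
Let $P$ be as in Lemma \ref{lem:or}, and let $\F$ be a $P$-free family on the levels $[k,n-k]$. The probability that some $h$ hits are not on consecutive levels tends to $0$ as $k\to\infty$, uniformly in $n$ and $\F$.
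\end{lemma}

\begin{proof}
We prove this together with the following statement, by induction on $b-a$: if $b-a<h-1$ and $\F$ is $P[a,b]$-free, then the probability of at least $b-a+1$ hits tends to $0$ uniformly. The lemma is the last step, $[a,b]=[0,h-1]$. If $a=b$, then $|\F|<|P|$ and the statement is clear.

Let $a<b$, and fix a large $L$. Consider the tuples of $b-a+1$ hits that we wish to exclude. The expected number of those with all gaps at most $L$ is a finite sum of terms $t(\Z,\F)$, where $\Z$ is a chain as in (c) or (d). It tends to $0$ by Lemma \ref{lem:clone}.

For larger gaps, cut $\mathscr C$ with spacing $L$. With probability $1-O(|P|/\sqrt L)$, no hit is within $\sqrt L$ levels of a station. Suppose this holds, and that a station $Y$ lies between the $i$th and the $(i+1)$st hit of the tuple. Either the members strictly below $Y$ are $P[a,a+i-1]$-free, or those strictly above $Y$ are $P[a+i,b]$-free.

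Let $Y^-$ be the last station with the former property. In the former case $Y\subseteq Y^-$, so there are $i$ hits at least $\sqrt L$ levels below $Y^-$. The station $Y^-$ can be recognized by exposing $\mathscr C$ from the top, so the chain below it is uniform in $2^{Y^-}$. By induction, applied in this cube with $\sqrt L$ in place of $k$, the probability of these $i$ hits tends to $0$ as $L\to\infty$. The latter case is symmetric. Let $k\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proposition}\label{prop:single}
For every $\eps>0$ there is a poset $P$ of height $h$ such that all admissible families are $P$-free and $\pi^+(P)\le\Lambda+\eps$.
\end{proposition}

\begin{proof}
Choose a small $\delta>0$ with $(\Lambda+\eps/2)/(1-3\delta)\le\Lambda+\eps$, and then $m\ge\max(3,1/\delta)$ with $\Lambda_{m,\delta}\le\Lambda+\eps/2$. Let $\G$ consist of all graphs of the kind in Lemma \ref{lem:or} that have at most $2^m$ vertices and are not good. Every middle rank occurs, since a graph with a $4$-cycle between two ranks is not good. Let $P$ be the resulting poset. By (a), admissible families are $P$-free.

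Let $\F\subseteq2^{[n]}$ be $P$-free. Discarding $o(\Mn)$ sets, we may assume that it lies on the levels $[n/3,2n/3]$. Since $|\F|\le\lambda(\F)\Mn$, it suffices to bound $\lambda(\F)$.

Cut $\mathscr C$ with spacing $m$. If the part of $\F$ in a cell is not admissible, it includes one of finitely many patterns $\Z\subseteq2^{[m]}$ as in (b) or (c). The probability that this happens in some cell is at most $\sum_{\Z}t(\Z,\F)=o(1)$. Fix $\eta>0$. By Lemma \ref{lem:loose} and Markov's inequality, the stations have the following two properties with probability $1-o(1)$: all cells are admissible, and the conditional probability of $h$ hits not on consecutive levels is less than $\eta^2$.

Condition on such stations. The numbers $H_1,H_2,\dots$ of $\delta$-central hits in the cells are independent, and $\E H_i\le\Lambda+\eps/2$. We claim that
\begin{equation}\label{eq:cells}
 \E\sum_iH_i\le\Lambda+\eps/2+2\eta|P| .
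\end{equation}
Let $j$ be least with $\Pr(H_1+\dots+H_j\ge1)\ge\eta$; if there is none, \eqref{eq:cells} is clear. Put $X=\sum_{i\le j}H_i$ and $X'=\sum_{i>j}H_i$. Let $a\ge1$ and $b\ge0$ be the largest integers with $\Pr(X\ge a)\ge\eta$ and $\Pr(X'\ge b)\ge\eta$. If $b=0$, the expectation is at most $\E H_j+2\eta|P|$. If $b\ge1$, then $a+b\le h-1$, because $h$ central hits that are not all in one cell are not on consecutive levels. The expectation is then at most $h-1+2\eta|P|$. This proves \eqref{eq:cells}.

Averaging over the stations gives $(1-3\delta)\lambda(\F)\le\Lambda+\eps/2+2\eta|P|+o(1)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:values}, there are $K,\chi$ with $|\Lambda-\alpha|\le\eps/2$. Take $P$ from Proposition \ref{prop:single} with $\eps/2$ in place of $\eps$. Then $\pi^+(P)\le\alpha+\eps$. The families of Proposition \ref{prop:conc} are $P$-free, so $\pi^-(P)\ge\Lambda\ge\alpha-\eps$.
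\end{proof}

\section{Corollaries}

We record three consequences of Theorem \ref{thm:main}. Let $\Pi$ be the set of reals $\alpha$ for which there are posets $P_1,P_2,\dots$ with $\pi^-(P_i)\to\alpha$ and $\pi^+(P_i)\to\alpha$. The conjecture of Bukh and of Griggs and Lu would have made $\Pi$ a set of integers.

\begin{corollary}
The set $[1,\infty)\setminus\Pi$ has finite Lebesgue measure.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, its measure is at most $1+\sum_{h\ge3}\gamma_h<\infty$.
\end{proof}

Next, the conjecture can fail by approximately any prescribed amount between $0$ and $1$.

\begin{corollary}
For every $\beta\in[0,1]$ and $\eps>0$, there is a poset $P$ such that $\pi^-(P)-e(P)$ and $\pi^+(P)-e(P)$ are positive and within $\eps$ of $\beta$.
\end{corollary}

\begin{proof}
We may assume $0<\beta<1$ and $\eps<\min(\beta,1-\beta)$. Choose $h$ with $\gamma_h\le\beta$, and apply Theorem \ref{thm:main} with $\alpha=h-1+\beta$. As $P$ has height $h$, we have $h-1\le e(P)\le\pi^-(P)<h$. Hence $e(P)=h-1$.
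\end{proof}

Finally, we obtain the analogue for posets of the theorem of Frankl and R\"odl \cite{FR}. Call $\alpha$ a \emph{jump} if for some $c>0$ no poset has $\alpha<\pi^+(P)<\alpha+c$.

\begin{corollary}
For $h\ge3$, no $\alpha\in[h-1+\gamma_h,h)$ is a jump. In particular, there are posets $P_1,P_2,\dots$ of height three with $\pi^+(P_{i+1})<\pi^-(P_i)$ for all $i$.
\end{corollary}

\begin{proof}
Take disjoint closed intervals of positive length in $(\alpha,h)$ that decrease to $\alpha$. By Theorem \ref{thm:main}, each contains both $\pi^-(P)$ and $\pi^+(P)$ for some $P$ of height $h$.
\end{proof}

We do not know whether $\Pi$ contains all of $[1,\infty)$. In particular, it remains open whether the positive integers, which are the densities in Theorem \ref{thm:bukh}, are jumps.

\end{document}
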